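\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\kk}{\mathbf k}
\newcommand{\Gm}{\mathbf G_{\mathbf m}}
\newcommand{\bT}{\mathbf T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
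\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Toric stacks and the Hauptvermutung]{Equivariant derived categories of toric stacks and the Hauptvermutung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Orlov showed that the torus-equivariant derived category of a smooth toric stack is a PL invariant of its simplicial complex, and asked whether it is a topological invariant. We prove that it is one for closed PL manifolds of dimension at least five, and for polyhedra with isolated singularities of dimension at least six, provided that $H^4$ of the nonsingular part has no $2$-torsion. For arbitrary complexes we prove invariance under homeomorphisms that are PL outside a finite set. Consequently, the category does not determine the PL type.
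\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial complex $\Sigma$ with vertex set $V$ determines a smooth toric variety $U_\Sigma\subseteq\mathbb A^V$, made of the points whose vanishing coordinates form a face. Let $\bT=\Gm^V$. This paper is about the category
\[
\cD(\Sigma)=\mathbf D^b(\coh[U_\Sigma/\bT])
\]
over an arbitrary field $\kk$. The torus-equivariant derived category of any smooth toric variety is of this form.

Borisov and Orlov found a full exceptional collection in $\cD(\Sigma)$ and proved that PL-homeomorphic complexes have equivalent categories \cite[Theorems 3.7 and 4.7]{BO}. They then asked what happens for complexes that are homeomorphic without being PL-homeomorphic, that is, for counterexamples to the Hauptvermutung \cite[Question 4.9]{BO}. No chain of toric blowups and blowdowns joins two such complexes. To our knowledge, no equivalence between their categories has been constructed before.

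We construct such equivalences for two classical kinds of counterexamples. The first kind goes back to Milnor \cite{Mi} and Stallings \cite{St}, and is detected by torsion invariants.

\smallskip\noindent
{\bf Theorem \ref{finite}.} \emph{Let $\Sigma_1$ and $\Sigma_2$ be finite simplicial complexes. If there is a homeomorphism between $|\Sigma_1|$ and $|\Sigma_2|$ which is PL outside a finite set, then $\cD(\Sigma_1)\simeq\cD(\Sigma_2)$.}
\smallskip

The second kind is due to Kirby and Siebenmann \cite{KS}. A homeomorphism $h:X'\to X$ of PL manifolds of dimension at least five has an invariant $\kappa(h)\in H^3(X;\Z/2)$, which vanishes exactly when $h$ is isotopic to a PL-homeomorphism. Denote by $\Theta$ the homology cobordism group of oriented homology $3$-spheres, and by $\mu:\Theta\to\Z/2$ the Rokhlin homomorphism.

\smallskip\noindent
{\bf Theorem \ref{main}.} \emph{Let $h:|\Sigma_2|\to|\Sigma_1|$ be a homeomorphism, and let $F$ be a finite set such that $X=|\Sigma_1|\setminus F$ and $h^{-1}(X)$ are PL $n$-manifolds without boundary. Assume that $n\ge6$, or that $n=5$ and $F=\emptyset$. If $\kappa(h)$ lifts to $H^3(X;\Theta)$, then $\cD(\Sigma_1)\simeq\cD(\Sigma_2)$. A lift exists for every $h$ when $H^4(X;\Z)$ has no $2$-torsion.}
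\smallskip

There is no restriction on the fundamental group. For instance, every fake PL torus of dimension at least five has the category of the standard torus. Theorem \ref{finite} gives infinitely many PL types with a single category. We do not settle the question of Borisov and Orlov in full. In particular, our results do not cover exotic $4$-manifolds or the non-combinatorial spheres of Edwards.

Here is an outline of the proofs. The equivalence that \cite{BO} attaches to a stellar subdivision has many variants. In Section \ref{sec2} we use them to show that the pullback along a simplicial map undoing the subdivision agrees with an equivalence on every finitely generated subcategory. We call functors with this property approximate equivalences. An infinite zigzag whose double compositions are approximate equivalences yields a true equivalence. This step imitates Elliott's intertwining argument for operator algebras \cite{El} and Brown's theorem on inverse limits \cite{Br}. Theorem \ref{finite} follows in Section \ref{sec3}, by a version of the infinite swindle of Mazur and Stallings \cite{St}.

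Theorem \ref{main} needs a categorical substitute for the Alexander trick. We obtain it in Section \ref{sec4} from twist functors, which are built out of the exceptional collection of \cite{BO}. In Section \ref{sec5} we realize the second PL structure by replacing simplices with acyclic manifolds, as in the resolution theory of Cohen, Sullivan and Edmonds--Stern \cite{Co,Su,ES}, and apply the trick at one vertex at a time. Section \ref{sec6} contains examples and the remaining questions.

\section{Monotone maps and approximate equivalences}\label{sec2}

All categories carry their standard dg enhancements. Functors, natural transformations, quotients and colimits are understood in the enhanced sense. A space is \emph{acyclic} if it has the integral homology of a point.

Put $\cX_\Sigma=[U_\Sigma/\bT]$, and let $D_v$ be the divisor $z_v=0$. For $p\in\Z^V$ write $\cO(p)=\cO(\sum p_vD_v)$. We order $\Z^V$ coordinatewise, identify integers with constant functions, and put $\omega=\cO(-1)$. For $P\subseteq\Z^V$, let $\langle P\rangle\subseteq\cD(\Sigma)$ be the triangulated subcategory generated by the $\cO(p)$ with $p\in P$. Subcomplexes $\Lambda\subseteq\Sigma$ give open substacks $\cX_\Lambda$, compatibly with unions and intersections. We write $\Sigma[S]$ for the full subcomplex on $S\subseteq V$, and abbreviate $\Sigma[\{v:p_v>q_v\}]$ to $\Sigma[p>q]$.

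On the chart of a face $\sigma$, the complex $\mathbf R\!\Hom(\cO(p),\cO(q))$ is $\kk$ if $p|_\sigma\le q|_\sigma$, and is zero otherwise. The derived limit over the poset of faces gives the standard formula
\begin{equation}\label{ext}
\Ext^i(\cO(p),\cO(q))=\widetilde H^{i-1}(\Sigma[p>q];\kk),
\end{equation}
where the empty space has $\widetilde H^{-1}=\kk$. It is compatible, at the level of complexes, with restriction to subcomplexes.

Let $\cP_V$ be the category of bounded complexes of finitely generated free $\Z^V$-graded modules over $\kk[z_v:v\in V]$. It is the triangulated envelope of the linearized poset $\Z^V$. The category $\cD(\Sigma)$ is its quotient by the complexes that are exact on $U_\Sigma$. These are generated by the twists of the Koszul complexes on $\{z_i\}_{i\in I}$, for non-faces $I$. In particular, $\cD(\Sigma)$ is countably generated and has finite-dimensional total $\Ext$ spaces. A monotone map $\phi:\Z^V\to\Z^{V'}$ defines a functor $\cP_V\to\cP_{V'}$, and an inequality $\phi\le\phi'$ defines a natural transformation.

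\begin{lemma}\label{monotone}
Let $\Sigma'$ be a complex on $V'$, and let $\gamma:\Sigma'\to\Sigma$ be an order-preserving map of face posets with $\gamma(\emptyset)=\emptyset$. Suppose that $\phi(p)|_\tau$ depends only on $p|_{\gamma(\tau)}$ for each $\tau\in\Sigma'$. Then $\phi$ induces a functor $\cD(\Sigma)\to\cD(\Sigma')$.

Put $\Sigma'_\sigma=\{\tau:\gamma(\tau)\subseteq\sigma\}$. If $\Sigma'_\sigma[\phi(p)>\phi(q)]$ is acyclic whenever $\sigma\in\Sigma$ and $p|_\sigma\not\le q|_\sigma$, then the functor is fully faithful.
\end{lemma}

\begin{proof}
Given a non-face $I$ and $\tau\in\Sigma'$, choose $i\in I\setminus\gamma(\tau)$. A twisted Koszul complex on $I$ is the cone of multiplication by $z_i$, and $\phi$ turns this map into an isomorphism over the chart of $\tau$. So the functor descends.

For the same reason, $\phi$ induces functors $\cD(\Lambda)\to\cD(\gamma^{-1}\Lambda)$ for all subcomplexes $\Lambda$, and they commute with restriction. By Mayer--Vietoris, it is enough to check full faithfulness when $\Lambda$ is a simplex $\sigma$. If $p|_\sigma\le q|_\sigma$, then both morphism complexes are spanned by the canonical map. Otherwise both vanish by \eqref{ext}.
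\end{proof}

We use the lemma in two situations. First, a simplicial map $f:\Sigma'\to\Sigma$ gives a functor $f^*$, with $\phi(p)=p\circ f$ and $\gamma=f$. We call $f$ \emph{acyclic} if the preimage of every nonempty closed simplex is acyclic. In that case $f^*$ is fully faithful. An acyclic map is a homology isomorphism over every subcomplex, so compositions of acyclic maps are acyclic.

Second, let $\widetilde\Sigma$ be the stellar subdivision of $\Sigma$ at a face $\sigma$ with $|\sigma|\ge2$, and let $c$ be the new vertex.

\begin{definition}
A \emph{rounding} is a monotone map $g:\Z^\sigma\to\Z$ with $g(p+1)=g(p)+1$. It is \emph{linear} if
\[
g(p)=\Big\lfloor\frac{r+\sum_{i\in\sigma}m_ip_i}{m}\Big\rfloor,\qquad m=\sum_{i\in\sigma}m_i,
\]
for some integers $m_i>0$ and $r$. We denote by $\phi_g(p)$ the extension of $p\in\Z^V$ which takes the value $g(p|_\sigma)$ at $c$.
\end{definition}

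For $m_i=1$ and $r=0$, the next lemma is \cite[Theorem 4.6]{BO}, and the generation argument is the one used there.

\begin{lemma}\label{rounding}
Every rounding induces a fully faithful functor $\Phi_g:\cD(\Sigma)\to\cD(\widetilde\Sigma)$. It is an equivalence if $g$ is linear. If $g(p|_\sigma)=g'(p|_\sigma)$ for all $p\in P$, then $\Phi_g\cong\Phi_{g'}$ on $\langle P\rangle$.
\end{lemma}

\begin{proof}
In Lemma \ref{monotone}, let $\gamma(\tau)$ be the smallest face of $\Sigma$ that contains $\tau$ geometrically. Suppose that $p|_\rho\not\le q|_\rho$. If $\widetilde\Sigma_\rho[\phi_g(p)>\phi_g(q)]$ contains $c$, then it is a cone. If not, then it does not contain all the vertices of $\sigma$, so it is a nonempty simplex. This proves full faithfulness.

For linear $g$, the image contains all $\cO(q)$ for which $d(q)=r+\sum m_iq_i-mq_c$ lies in $[0,m)$. A twisted Koszul complex on $\sigma$ is exact on $U_{\widetilde\Sigma}$. Its extreme terms are line bundles whose values of $d$ differ by $m$, and all its other summands have intermediate values. Induction in both directions shows that the image contains every $\cO(q)$.

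For the last claim, map both functors to $\Phi_{\max(g,g')}$.
\end{proof}

The functors $f^*$ and $\Phi_g$ commute with $-\otimes\omega$. A \emph{weld} is a simplicial map $s:\widetilde\Sigma\to\Sigma$ which fixes $V$ and sends $c$ to some $a\in\sigma$. It is acyclic, and $s^*$ is the functor of the rounding $p\mapsto p_a$.

\begin{definition}
A functor $\Phi:\cD\to\cD'$ is an \emph{approximate equivalence} if, for every finitely generated triangulated subcategory $\cC\subseteq\cD$, there is an equivalence $\cD\to\cD'$ whose restriction to $\cC$ is isomorphic to $\Phi|_\cC$.
\end{definition}

Composition with an equivalence, on either side, does not affect this property.

\begin{lemma}\label{weld}
Let $s$ be a weld. On any finitely generated subcategory, $s^*$ is isomorphic to $\Phi_g$ for some linear $g$. Hence a functor $\Psi$ with values in $\cD(\Sigma)$ is an approximate equivalence if and only if $s^*\Psi$ is one.
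\end{lemma}

\begin{proof}
Take $m_i=1$ for $i\ne a$, take $m_a$ large, and let $r=\lfloor m/2\rfloor$. Then $g(p)=p_a$ on any given finite set, and Lemma \ref{rounding} applies.
\end{proof}

\begin{proposition}\label{zigzag}
Let $\cD_0\to\cD_1\to\cD_2\to\cdots$ be functors between countably generated categories. If all compositions $\cD_i\to\cD_{i+2}$ are approximate equivalences, then $\cD_0\simeq\cD_1$.
\end{proposition}

\begin{proof}
The even terms and the odd terms have the same colimit. So it suffices to show that the colimit of a sequence of approximate equivalences $\Phi_i:\cE_i\to\cE_{i+1}$ of countably generated categories is equivalent to $\cE_0$.

Enumerate generators of each $\cE_i$. We choose, in turn, finitely generated subcategories $\cC_i\subseteq\cE_i$ and equivalences $\Psi_i:\cE_i\to\cE_{i+1}$ isomorphic to $\Phi_i$ on $\cC_i$. We require $\cC_i$ to contain
\begin{itemize}
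\item the category $\Phi_{i-1}(\cC_{i-1})$;
\item the images under the functors $\Phi$ of the first $i$ generators of $\cE_0,\dots,\cE_i$;
\item the images under $\Psi_{i-1}\cdots\Psi_0$ of the first $i$ generators of $\cE_0$.
\end{itemize}
A sequential colimit depends only on the isomorphism classes of the transition functors. Therefore
\[
\colim(\cE_i,\Phi_i)\simeq\colim(\cC_i,\Phi_i)\simeq\colim(\cC_i,\Psi_i)\simeq\colim(\cE_i,\Psi_i)\simeq\cE_0.\qedhere
\]
\end{proof}

To change triangulations we use the theorem of Adiprasito and Pak that two geometric triangulations of the same compact polyhedron have a common iterated stellar subdivision \cite[Theorem 1.1]{AP}. A PL-homeomorphism is an isomorphism between suitable subdivisions, so their theorem has the following consequence.

\smallskip\noindent
$(*)$ \emph{Any two triangulations in a given PL structure are connected by stellar subdivisions and their inverses, in such a way that each intermediate complex subdivides one of the two.}

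\section{Homeomorphisms that are PL outside a finite set}\label{sec3}

Let $K$ be a full subcomplex of a complex $Z$, and let $|Z|\setminus|K|$ be the disjoint union of nonempty open sets $O_1,\dots,O_r$. For each $j$, identify all the vertices in $O_j$ to a single vertex $x_j$. This gives a simplicial map
\[
\pi:Z\longrightarrow\overline Z=K\cup\bigcup_j x_j*L_j,
\]
where $L_j\subseteq K$ triangulates the frontier of $O_j$. We call $\pi$ the \emph{collapse} of the sets $O_j$.

\begin{lemma}\label{collapse}
Whether $\pi^*$ is an approximate equivalence depends only on the PL type of $(|Z|,O_1,\dots,O_r)$.
\end{lemma}

\begin{proof}
A full subcomplex stays full in every subdivision. By $(*)$, it is enough to compare $\pi$ with the collapse $\widetilde\pi$ for the stellar subdivision of $Z$ at a face $\sigma$.

If $\sigma\in K$, then the target of $\widetilde\pi$ is the stellar subdivision of $\overline Z$ at $\sigma$. We have $\widetilde\pi^*\Phi_g=\Phi_g\pi^*$, and for linear $g$ both functors $\Phi_g$ are equivalences.

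If $\sigma\notin K$, then $\sigma$ has a vertex $a$ outside $K$. We have $\widetilde\pi=\pi s$ for the weld that sends $c$ to $a$, and Lemma \ref{weld} applies.
\end{proof}

\begin{theorem}\label{finite}
Let $\Sigma_1$ and $\Sigma_2$ be finite simplicial complexes. If there is a homeomorphism between $|\Sigma_1|$ and $|\Sigma_2|$ which is PL outside a finite set, then $\cD(\Sigma_1)\simeq\cD(\Sigma_2)$.
\end{theorem}

\begin{proof}
We have one space $Y$ with two PL structures that agree outside a finite set $F$. We may assume that $F$ contains no isolated point of $Y$. For each $x\in F$, choose a basis of open neighborhoods $O_0^x\supset O_1^x\supset\cdots$ with $\overline{O_{i+1}^x}\subset O_i^x$, the closures being disjoint for different $x$. We take $O_i^x$ to be a small open star of $x$ in the first structure for even $i$, and in the second structure for odd $i$.

The sets $K_i=Y\setminus\bigcup_xO_i^x$ are compact subpolyhedra that exhaust $Y\setminus F$. Choose a locally finite triangulation of $Y\setminus F$ in which all of them are full subcomplexes. Let $Z_i$ be obtained from $K_i$ by coning off the frontier of each $O_i^x$. The identity of $K_i$ extends conically to a homeomorphism $|Z_i|\to Y$. It is PL for the first structure if $i$ is even, and for the second if $i$ is odd. By \cite[Theorem 4.7]{BO}, we get $\cD(Z_0)\simeq\cD(\Sigma_1)$ and $\cD(Z_1)\simeq\cD(\Sigma_2)$.

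Let $\pi_i:Z_{i+1}\to Z_i$ be the collapse of the sets $O_i^x$. Then $\pi_i\pi_{i+1}$ is the collapse of these sets in $Z_{i+2}$. Now $Z_{i+2}$ and $Z_i$ triangulate the same PL structure on $Y$, and the corresponding collapse in $Z_i$ is the identity. By Lemma \ref{collapse}, $(\pi_i\pi_{i+1})^*$ is an approximate equivalence. Proposition \ref{zigzag} gives $\cD(Z_0)\simeq\cD(Z_1)$.
\end{proof}

\section{Twists along boundary divisors}\label{sec4}

Lemma \ref{weld} allows us to cancel a weld at the source of a simplicial map. In this section we cancel a weld at the target. This requires Poincar\'e duality in the source.

For a set $K$ of vertices of a complex $Z$, let $\st(K)\subseteq|Z|$ be the union of their open stars. Let $\cD_K(Z)$ consist of the objects supported on $\bigcup_{v\in K}D_v$. It is generated by the sheaves $\cO_{D_v}(p)$ with $v\in K$. If $\Lambda$ is the link of $v$, then $D_v=\cX_\Lambda\times B\Gm$, and $\cO_{D_v}(p)$ has weight $p_v$ on the second factor. A sheaf of nonzero weight has no cohomology. Hence, for $A\in\cD(Z)$ and $E\in\cD_K(Z)$,
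\begin{equation}\label{almost}
\Ext^*(A,E\otimes\omega^j)=0\quad\text{for all but finitely many }j.
\end{equation}

\begin{lemma}\label{duality}
Suppose that $\st(K)$ is an orientable PL $n$-manifold without boundary, $n\ge1$. Then for $A\in\cD(Z)$ and $E\in\cD_K(Z)$ we have
\[
\Hom(A,E)^\vee\cong\Hom(E,A\otimes\omega[n+1]).
\]
\end{lemma}

\begin{proof}
After tensoring with $A^\vee$, we may assume that $A=\cO$. By \eqref{ext}, the cohomology with supports $H^{n+1}_K(\omega)$ equals $H_c^n(\st(K);\kk)$, so an orientation gives a functional $t$ on it. We obtain a pairing
\[
H^0(E)\otimes\Hom(E,\omega[n+1])\longrightarrow H_K^{n+1}(\omega)\xrightarrow{\ t\ }\kk,
\]
natural in $E$. It suffices to show that it is perfect for $E=i_*E'$, where $i:D_v\to\cX_Z$ and $v\in K$.

Let $\Lambda$ be the link of $v$. Then $i^!\omega=\omega_\Lambda[-1]$, with weight zero. So we may assume that $E'\in\cD(\Lambda)$, and the pairing becomes
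\[
H^0(E')\otimes\Hom(E',\omega_\Lambda[n])\to H^n(\omega_\Lambda)\to H^{n+1}_{\{v\}}(\omega)\to\kk.
\]
The middle arrow is bijective, since $\omega(jD_v)|_{D_v}$ has nonzero weight for $j\ge2$. The last arrow is integration over the open ball $\st(v)$, which is also bijective.

It remains to see that $-\otimes\omega_\Lambda[n]$ is a Serre functor of $\cD(\Lambda)$. For the boundary of an $n$-simplex, this is equivariant Serre duality on $\Pp^n$. The PL sphere $\Lambda$ is related to that boundary by stellar moves, and the equivalences of Lemma \ref{rounding} commute with $-\otimes\omega$.
\end{proof}

The next construction is a version of the spherical twist of Seidel and Thomas \cite{ST}, taken along an infinite orbit of the Serre functor. Finite orbits are treated in \cite{BPP}. The proof uses the relation between twists and periodic semiorthogonal decompositions found in \cite{HLS}.

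\begin{lemma}\label{twist}
Let $K$ be as in Lemma \ref{duality}. Let $\cB\subseteq\cD_K(Z)$ be generated by a finite exceptional collection, and put $\cB_j=\cB\otimes\omega^j$. Assume that $\Ext^*(\cB_i,\cB_j)=0$ for $|i-j|\ge2$. Let $L_j$ be left adjoint to the inclusion of $\cB_j$. Then
\[
T=\Cone\Big(\mathrm{id}\to\bigoplus_{j\in\Z}L_j\Big)[-1]
\]
is an autoequivalence of $\cD(Z)$.
\end{lemma}

\begin{proof}
Each $\cB_j$ is admissible. By \eqref{almost} and Lemma \ref{duality}, an object has only finitely many nonzero left or right projections to these subcategories. So $T$ is defined, and the orthogonal sums $\cE=\bigoplus\cB_{2j}$ and $\cF=\bigoplus\cB_{2j+1}$ are admissible. Lemma \ref{duality} gives
\[
\cE^\perp={}^\perp\cF,\qquad\cF^\perp={}^\perp\cE.
\]
Put $L=\bigoplus L_{2j+1}$, and let $\delta:L[-1]\to T$ be the natural map.

On $\cE$, the map $\delta$ is an isomorphism. The functor $L:\cE\to\cF$ is an equivalence, because both categories project isomorphically to $\cD(Z)/\cE^\perp$. For $A\in{}^\perp\cE=\cF^\perp$ we have a triangle $TA\to A\to LA$. Thus $T$ restricts to the mutation $\cF^\perp\to{}^\perp\cF$, which is an equivalence.

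So $T$ takes the two components of $\langle\cE,{}^\perp\cE\rangle$ equivalently onto those of $\langle\cF,{}^\perp\cF\rangle$. We still have to check that it is bijective on $\Hom(E,A)$ for $E\in\cE$ and $A\in{}^\perp\cE$. By naturality of $\delta$, this map is identified with
\[
\Hom(E,A)\longrightarrow\Hom(E,LA)=\Hom(LE,LA)\xrightarrow{\ \delta\ }\Hom(LE[-1],TA).
\]
The first arrow is bijective because $TA\in\cE^\perp$, and the second because $A\in\cF^\perp$.
\end{proof}

\begin{proposition}\label{cancel}
Let $s:\widetilde\Sigma\to\Sigma$ be a weld with new vertex $c$, and let $f:Z\to\widetilde\Sigma$ be acyclic. Let $K$ be the set of vertices over $c$, and suppose that $\st(K)$ is a PL manifold of positive dimension without boundary. Then $(sf)^*$ is an approximate equivalence if and only if $f^*$ is one.
\end{proposition}

\begin{proof}
The manifold $\st(K)$ deformation retracts to the acyclic complex $f^{-1}(c)$, so it is orientable. Fix a finite set $P\subset\Z^V$. For two roundings, write $g\sim g'$ if $f^*\Phi_g$ and $f^*\Phi_{g'}$ differ on $\langle P\rangle$ by an autoequivalence of $\cD(Z)$. We will show that any two linear roundings are related in this way. Fix one of them, $g_0$, independently of $P$. By Lemma \ref{weld}, it then follows that $f^*s^*$ is an approximate equivalence exactly when $f^*\Phi_{g_0}$ is one. Since $\Phi_{g_0}$ is an equivalence, this is the claim.

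\smallskip
\emph{Step 1: removing a corner.} A rounding $g$ is determined by the upward closed set $\{g\ge0\}\subset\Z^\sigma$. Let $\alpha$ be a minimal element of this set, so that $g(\alpha)=0$. Removing $\alpha$ gives a rounding $g'$, equal to $g-1$ on $\alpha+\Z$ and to $g$ elsewhere. We prove that $g\sim g'$.

Let $\Lambda$ be the link of $\sigma$ in $\Sigma$. Then
\[
D_c=\cX_{\partial\sigma}\times\cX_\Lambda\times B\Gm.
\]
Let $\cG\subseteq\cD(\widetilde\Sigma)$ be generated by the sheaves $\cO_{D_c}(q)$ with $q|_\sigma=\alpha$ and $q_c=0$. Sending $A$ to the pushforward of $\cO(\alpha)\boxtimes A\boxtimes\kk$ gives an equivalence $\cD(\Lambda)\to\cG$. Indeed, $\cO(\alpha)$ is exceptional and the normal bundle of $D_c$ has nonzero weight. Comparison of weights also shows that $\Ext^*(\cG,\cG\otimes\omega^j)=0$ for $j\ne0,1$.

The cone of $\Phi_{g'}\to\Phi_g$ is induced by a functor from the poset $\Z^V$ to coherent sheaves. This functor sends $p$ to $\cO_{D_c}(\phi_g(p))$ if $p|_\sigma=\alpha-j$ for some $j\in\Z$, and to zero otherwise. Transition maps between different values of $j$ are divisible by $z_c$, so they vanish. Hence the cone splits as a direct sum of functors $Q_j$, indexed by these values, and we have a triangle of functors
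\begin{equation}\label{triangle}
\Phi_{g'}\longrightarrow\Phi_g\longrightarrow\bigoplus_jQ_j.
\end{equation}
Here $Q_j$ takes values in $\cG\otimes\omega^j$.

We claim that the fiber of $\Phi_g\to Q_j$ takes values in ${}^\perp(\cG\otimes\omega^j)$. After a twist, it is enough to check this for $j=0$ on each $\cO(p)$. The fiber is then a line bundle $\cO(q)$, and the claim is clear when $q_c\ne0$. This includes the case $p|_\sigma=\alpha$, where $q_c=-1$. In the remaining case $g(p|_\sigma)=0$ and $p|_\sigma\ne\alpha$. Then $p|_\sigma\not\le\alpha$ by minimality, and $p|_\sigma\not\ge\alpha+1$ by monotonicity. So $(\partial\sigma)[p>\alpha]$ is a nonempty simplex. The claim follows from \eqref{ext} and the K\"unneth formula.

By \cite[Theorem 3.7]{BO}, the category $\cG\simeq\cD(\Lambda)$ has a full exceptional collection. Choose a finite part of it, generating a subcategory $\cB$, such that $Q_j\langle P\rangle\subseteq\cB\otimes\omega^j$ for all $j$. The functor $f^*$ is fully faithful, commutes with $-\otimes\omega$, and maps $\cG$ into $\cD_K(Z)$. So Lemma \ref{twist} applies to $f^*\cB$. By the claim, on $\langle P\rangle$ the map $f^*\Phi_g\to f^*Q_j$ is identified with the unit $f^*\Phi_g\to L_jf^*\Phi_g$. Now \eqref{triangle} gives $f^*\Phi_{g'}\cong Tf^*\Phi_g$ on $\langle P\rangle$.

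\smallskip
\emph{Step 2: joining two linear roundings.} Let $g_0$ and $g_1$ be linear. The set
\[
R=\{p|_\sigma-j\ :\ p\in P,\ g_1(p|_\sigma)<j\le g_0(p|_\sigma)\}
\]
is finite and lies in $\{g_0\ge0\}\setminus\{g_1\ge0\}$. Consider the elements of $\{g_0\ge0\}$ which are less than or equal to some element of $R$. There are finitely many of them, because the weights of $g_0$ are positive, and none of them lies in $\{g_1\ge0\}$. Remove them one at a time, in increasing order. The resulting rounding agrees with $\min(g_0,g_1)$ on $P$. By Step 1 and Lemma \ref{rounding}, we get $g_0\sim\min(g_0,g_1)$. By symmetry, $g_0\sim g_1$.
\end{proof}

\section{Manifolds and isolated singularities}\label{sec5}

We use the following results of geometric topology.
\begin{itemize}
\item[(T1)] A closed PL manifold of dimension at least $4$ with the integral homology of a sphere bounds a compact contractible PL manifold \cite{Ke}.
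\item[(T2)] A PL-homeomorphism between the boundaries of two compact contractible PL manifolds of dimension at least $5$ extends to the manifolds. Indeed, their union is a PL sphere by the generalized Poincar\'e theorem, and the ball that it bounds is a relative $h$-cobordism between them.
\item[(T3)] A polyhedral homology manifold of dimension at least $5$, without boundary and with simply connected vertex links, is a topological manifold. This is due to Edwards and Cannon, see \cite{Ca,GS}.
\item[(T4)] A compact topological $s$-cobordism of dimension at least $6$ is a product, relative to a given product structure along its side \cite[Essay III]{KS}.
\item[(T5)] Let $X$ be a PL manifold of dimension at least $5$ without boundary. For a homeomorphism $h:X'\to X$ from a PL manifold, $\kappa(h)\in H^4(X\times I,X\times\partial I;\Z/2)$ is the obstruction to extending the two PL structures over $X\times I$. Homeomorphisms with equal invariants induce isotopic PL structures on $X$ \cite[Essays I and IV]{KS}.
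\item[(T6)] A triangulated topological manifold of dimension at least $5$ is a PL manifold outside a subcomplex of codimension $4$. Its Kirby--Siebenmann obstruction, relative to this PL structure, takes the value $\mu(H)$ on the normal cone of a codimension $4$ simplex with link $H$. See \cite{Si,GS} and the account in \cite[Section 2.3]{Ma}.
\end{itemize}

From now on, $C$ is a triangulation of a compact PL $n$-manifold, where $n\ge6$, or $n=5$ and $\partial C=\emptyset$. The boundary is divided into disjoint unions of components $\partial_jC$, and we put
\[
C^+=C\cup\bigcup_jx_j*\partial_jC.
\]

\begin{definition}
A \emph{model} over a complex is a compact polyhedron $N$ with a subpolyhedron $N_\tau$, called a \emph{block}, for each nonempty face $\tau$. We require that $N_\tau$ is a compact acyclic PL manifold of dimension $\dim\tau$ with boundary $\bigcup_{\rho\subsetneq\tau}N_\rho$, and that $N$ is the disjoint union of the interiors of the blocks. A model over $C$ is \emph{simple} if its blocks over the facets of $C$ and of $\partial C$ are simply connected.
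\end{definition}

For a subcomplex $A$, let $N_A$ be the union of the blocks over $A$. We record three standard properties.

\smallskip
(M1) A point in the interior of $N_\tau$ has a neighborhood in $N_A$ which is the product of a neighborhood in $N_\tau$ with the cone on the link of $\tau$ in $A$. This follows by adding the blocks in order of dimension and using collars of their boundaries. In particular, if $A$ is a PL manifold, then $N_A$ is a PL manifold with boundary $N_{\partial A}$; compare \cite[Chapter II]{BRS}.

(M2) Blocks of dimension at most $2$ are balls. So there is a map $N_A\to|A|$ which sends each $N_\tau$ to $\tau$ and is a homeomorphism between the parts over the $2$-skeleton. By Mayer--Vietoris, it is a homology isomorphism. In particular, an orientation of $\tau$ orients $N_\tau$.

(M3) If the blocks over the facets of $A$ are simply connected, then this map is a simple homotopy equivalence. Indeed, by van Kampen's theorem, $\pi_1(N_A)$ is generated by loops over the $1$-skeleton and conjugates of loops in blocks. The latter are trivial, so the map is bijective on $\pi_1$ by (M2). The universal cover is trivial over each block. Hence the mapping cone of the chain map of universal covers is filtered by complexes induced from based acyclic complexes over $\Z$, and these have no Whitehead torsion.

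\smallskip
A block over an oriented $3$-simplex $\tau$ is bounded by a $2$-sphere. Capping it with a ball gives a homology sphere, whose class we denote by $\theta(N)(\tau)\in\Theta$. The part of $N$ over the boundary of a $4$-simplex is the connected sum of five such homology spheres. Since it bounds an acyclic manifold, $\theta(N)$ is a cocycle.

\begin{lemma}\label{extend}
Let $z$ be a $3$-cocycle on $C$ with values in $\Theta$. Any model over a subcomplex $A$ with $\theta=z|_A$ extends to a model over $C$ with $\theta=z$, in which the new blocks of dimension at least $5$ are contractible.
\end{lemma}

\begin{proof}
Add blocks in order of dimension. Use balls in dimensions at most $2$, and punctured homology spheres representing $z$ in dimension $3$. The boundary of a prospective $4$-dimensional block has class $\delta z=0$, so it bounds an acyclic manifold. In higher dimensions use (M1), (M2) and (T1).
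\end{proof}

Next we attach functors to models. Let $Y$ be a compact polyhedron, partitioned into strata indexed by a finite poset $\Pi$, such that each union $Y_{\le e}$ is a compact subpolyhedron. A triangulation $Z$ of $Y$ is \emph{adapted} if all $Y_{\le e}$ are subcomplexes and each open simplex lies in the same stratum as one of its vertices. The first condition implies the second after a barycentric subdivision. In an adapted triangulation, the ends of an edge have comparable indices. So sending a vertex to its index defines a simplicial map $\lambda_Z$ from $Z$ to the order complex of $\Pi$.

\begin{lemma}\label{adapted}
Whether $\lambda_Z^*$ is an approximate equivalence does not depend on the adapted triangulation $Z$.
\end{lemma}

\begin{proof}
The index of a point is the largest index among the vertices of its carrier in $Z$. It follows that every subdivision of $Z$ is adapted. For a stellar subdivision $\widetilde Z$, we have $\lambda_{\widetilde Z}=\lambda_Zs$, where $s$ sends the new vertex to a vertex of largest index in the subdivided face. Now apply $(*)$ and Lemma \ref{weld}.
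\end{proof}

Given a model $N$ over $C$, let $N^+$ be obtained by coning off each $N_{\partial_jC}$ with apex $x_j$. We regard $x_j$ and the cones $x_j*N_\tau$ as additional blocks. This stratifies $N^+$ by the nonempty faces of $C^+$, a stratum being a block with all smaller blocks removed. An adapted triangulation gives a map $\lambda_Z:Z\to\sd C^+$ to the barycentric subdivision. We call $N$ \emph{good} if $\lambda_Z^*$ is an approximate equivalence.

The map $\lambda_Z$ is always acyclic. To see this, take a chain of faces with largest element $\tau$, and let $Y$ be the union of the corresponding strata. Shrinking the barycentric coordinates of the vertices outside $Y$ deforms $Y$ onto the preimage of the chain. If $Y$ contains an apex, then it is an open cone. Otherwise $Y$ lies between an acyclic manifold and its interior, the manifold being the block over $\tau$ with its apex, if any, removed. A collar shows that $Y$ is acyclic.

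The following lemma is our form of the Alexander trick.

\begin{lemma}\label{alexander}
Let $N$ and $N'$ be simple models over $C$ which coincide over all faces not containing a vertex $v$. Then $N$ is good if and only if $N'$ is good.
\end{lemma}

\begin{proof}
Let $L$ be the link of $v$ in $C^+$. Merge all the strata whose index contains $v$ into one, and declare the new index to lie above exactly the faces of $L$. The order complex of the new poset is
\[
\widehat C=\sd(C^+\setminus v)\cup v*\sd L,
\]
where $C^+\setminus v$ consists of the faces not containing $v$. The map attached to the coarser stratification of $N^+$ is $u\lambda_Z$. Here $u:\sd C^+\to\widehat C$ sends the barycenters of all faces containing $v$ to $v$.

The complex $\sd C^+$ is obtained from $\widehat C$ by subdividing the edges from $v$ to the barycenters of the faces of $L$, in order of decreasing dimension. Hence $u$ is a composition of welds. The apexes $x_j$ do not map to the new vertices of these welds, and $N^+$ is a PL manifold without boundary away from the apexes. So Proposition \ref{cancel} applies to each weld in turn. It shows that $N$ is good exactly when $(u\lambda_Z)^*$ is an approximate equivalence. The same holds for $N'$.

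By Lemma \ref{adapted}, it remains to find a PL-homeomorphism $N^+\to N'^+$ which is the identity outside the merged stratum. The parts of $N$ and $N'$ over the closed star of $v$ in $C$ are contractible $n$-manifolds, by (M1) and (M3). If $v\notin\partial C$, they have the same boundary, and (T2) applies. If $v\in\partial C$, we apply (T2) first over the star of $v$ in $\partial C$, and then over its star in $C$. Finally, we extend conically.
\end{proof}

\begin{proposition}\label{good}
A simple model with $\theta(N)=0$ is good.
\end{proposition}

\begin{proof}
Suppose that all blocks of dimension less than $d$ are balls, as is true for $d=3$. Choose a vertex $v$ and discard the blocks over the faces containing $v$. Rebuild them as in Lemma \ref{extend}, with $z=0$. The new blocks of dimension at most $d$ are bounded by spheres, and we take them to be balls. The resulting model is simple and has $\theta=0$.

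After this has been done at every vertex, all blocks of dimension at most $d$ are balls. Repeating for $d=3,\dots,n$, we reach a model isomorphic to $C$ itself. That model is good, since one can take $\lambda_Z=\mathrm{id}$. By Lemma \ref{alexander}, the original model is good as well.
\end{proof}

\begin{proposition}\label{models}
Let $N$ be any simple model over $C$, and let $Z$ triangulate $N^+$. Then $\cD(Z)\simeq\cD(C^+)$.
\end{proposition}

\begin{proof}
Put $C_0=C$ and $N_1=N$. Given a simple model $N_i$ over $C_{i-1}$, choose a triangulation $C_i$ of $N_i$ in which the blocks are subcomplexes. Sending a simplex to the fundamental chain of its block embeds the integral chain complex of $C_{i-1}$ into that of $C_i$. The quotient is free and exact, so there is a chain retraction $r$. By Lemma \ref{extend}, there is a simple model $N_{i+1}$ over $C_i$ with
\[
\theta(N_{i+1})=-\theta(N_i)\circ r.
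\]

Group the blocks of $N_{i+1}$ according to the blocks of $N_i$. By (M1)--(M3), this makes $N_{i+1}$ a simple model over $C_{i-1}$. Its block over a $3$-simplex $\tau$ is the connected sum of $(N_i)_\tau$ with the homology spheres inserted in the $3$-simplices of $(N_i)_\tau$. So its cocycle is zero, and it is good by Proposition \ref{good}.

The triangulation $\sd C_i^+$ is adapted to $N_i^+$ and gives a map $\lambda_i:\sd C_i^+\to\sd C_{i-1}^+$. The composition $\lambda_i\lambda_{i+1}$ is the map attached to the regrouped model. Hence $(\lambda_i\lambda_{i+1})^*$ is an approximate equivalence for every $i$. Proposition \ref{zigzag} gives $\cD(\sd C_0^+)\simeq\cD(\sd C_1^+)$, and PL invariance finishes the proof.
\end{proof}

It remains to identify the PL manifolds that occur as simple models. The answer is part of the classical theory of resolutions \cite{Co,Su,ES,GS}. We include a derivation of the form that we need.

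\begin{proposition}\label{ks}
For a simple model $N$ over $C$, there is a homeomorphism $h_0:N\to|C|$ which takes $N_{\partial_jC}$ to $|\partial_jC|$ and whose invariant is $\mu[\theta(N)]\in H^3(C;\Z/2)$.
\end{proposition}

\begin{proof}
Starting from $|C|\sqcup N$, attach for each $\tau\in C$, in order of dimension, the cone
\[
W_\tau=w_\tau*\partial W_\tau,\qquad\text{where}\quad\partial W_\tau=\tau\cup N_\tau\cup\bigcup_{\rho\subsetneq\tau}W_\rho.
\]
The resulting polyhedron $W$ is divided into acyclic blocks with collared boundaries, indexed by the cells of $C\times I$. As in (M1), it is locally the product of a block with a Euclidean space or half-space. By induction on dimension, each $\partial W_\tau$ is a homology manifold with the homology of a sphere. So $W$ is a homology manifold with collared boundary $|C|\cup W_{\partial C}\cup N$, and it is a PL manifold near $|C|\sqcup N$.

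Consider an interior point of $W$. Unless it is $w_\tau$ for a facet $\tau$, it has a neighborhood with a factor $\R$. Its link is then the suspension of a connected complex, hence simply connected. For a facet $\tau$, the link $\partial W_\tau$ is simply connected by the argument in (M3), since its $n$-dimensional blocks are. The same reasoning applies to $W_{\partial C}$. By (T3), both $W$ and $W_{\partial C}$ are topological manifolds.

The map of (M2) extends to a retraction $W\to|C|$ that sends $W_\tau$ to $\tau$. Since all $W_\tau$ are contractible, this retraction is a simple homotopy equivalence, and so is its restriction $W_{\partial C}\to|\partial C|$. Together with (M3), this shows that $W_{\partial C}$ and $W$ are $s$-cobordisms. Applying (T4) to them in this order, we get $W\cong|C|\times I$, and thus $h_0$.

The invariant of $h_0$ is the obstruction in $H^4(W,|C|\sqcup N;\Z/2)$ to extending the PL structure of the two ends. The polyhedron $W$ is a PL manifold outside the codimension $4$ subcomplex spanned by the points $w_\tau$ with $\dim\tau\ge3$. For $\dim\tau=3$, the block $W_\tau$ is a normal cone to this subcomplex, and $\partial W_\tau$ is $N_\tau$ capped with a ball. By (T6), the obstruction is represented by the cochain $\tau\times I\mapsto\mu(\theta(N)(\tau))$.
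\end{proof}

\begin{theorem}\label{main}
Let $h:|\Sigma_2|\to|\Sigma_1|$ be a homeomorphism, and let $F$ be a finite set such that $X=|\Sigma_1|\setminus F$ and $h^{-1}(X)$ are PL $n$-manifolds without boundary. Assume that $n\ge6$, or that $n=5$ and $F=\emptyset$. If $\kappa(h)$ lifts to $H^3(X;\Theta)$, then $\cD(\Sigma_1)\simeq\cD(\Sigma_2)$. A lift exists for every $h$ when $H^4(X;\Z)$ has no $2$-torsion.
\end{theorem}

\begin{proof}
Triangulate $|\Sigma_1|$ as a complex $C^+$ whose apexes are the points of $F$. Then $X$ deformation retracts to $|C|$. Choose a cocycle $z$ on $C$ with $\mu[z]=\kappa(h)$. By Lemma \ref{extend}, there is a simple model $N$ with $\theta(N)=z$. If $Z$ triangulates $N^+$, then $\cD(Z)\simeq\cD(\Sigma_1)$ by Proposition \ref{models}.

Extend the homeomorphism of Proposition \ref{ks} conically to $h_0:N^+\to|\Sigma_1|$. Over $X$, it has the same invariant as $h$. By (T5), there is a homeomorphism $\psi$ of $X$, isotopic to the identity, such that $h^{-1}\psi h_0$ is PL away from the apexes. Since $\psi$ fixes each end of $X$, it extends to $|\Sigma_1|$. Theorem \ref{finite} now gives $\cD(Z)\simeq\cD(\Sigma_2)$.

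If $H^4(X;\Z)$ has no $2$-torsion, then $\kappa(h)$ lifts to $H^3(X;\Z)$. The Poincar\'e sphere has Rokhlin invariant one, so $\Z\to\Z/2$ factors through $\mu$. This gives the required lift.
\end{proof}

\section{Examples and further questions}\label{sec6}

\subsection{Distinct PL types with the same category}
Each of the two theorems shows that the converse of \cite[Theorem 4.7]{BO} fails.

\begin{corollary}
For $n\ge5$, all closed combinatorial manifolds homotopy equivalent to the $n$-torus have equivalent categories $\cD(\Sigma)$. They are not all PL-homeomorphic.
\end{corollary}

\begin{proof}
By the classification of homotopy tori, these manifolds are all homeomorphic to the torus, and there is more than one PL type \cite[Section 15A]{Wa}, \cite{HW}. Their cohomology is torsion free, so Theorem \ref{main} applies.
\end{proof}

\begin{corollary}
In every dimension $n\ge6$, there are infinitely many pairwise non-PL-homeomorphic complexes with equivalent categories.
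\end{corollary}

\begin{proof}
We use the construction of Stallings \cite{St}. Let $M$ be a closed PL $(n-1)$-manifold with fundamental group $\Z/5$. For $t\in\mathrm{Wh}(\Z/5)\cong\Z$, take the $h$-cobordism $W_t$ on $M$ with torsion $t$, and cone off its two ends separately. The interior of $W_t$ is PL-homeomorphic to $M\times\R$. By Theorem \ref{finite}, all the resulting polyhedra have the category of the suspension of $M$.

A PL-homeomorphism between two of them preserves the pair of singular points. By uniqueness of regular neighborhoods, it gives a PL-homeomorphism $W_t\cong W_{t'}$. This determines $t'$ from $t$ up to exchange of the ends and automorphisms of $\Z/5$. So each PL type occurs for only finitely many $t$.
\end{proof}

\begin{corollary}
Let $\Sigma_1$ and $\Sigma_2$ be homeomorphic closed simply connected combinatorial $4$-manifolds. Then the toric varieties $U_{\Sigma_1}\times\Pp^1$ and $U_{\Sigma_2}\times\Pp^1$ have equivalent torus-equivariant derived categories.
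\end{corollary}

\begin{proof}
Their simplicial complexes are the suspensions of $\Sigma_1$ and $\Sigma_2$. Since $H^3(\Sigma_1;\Z/2)=0$, the homeomorphism $|\Sigma_2|\times\R\to|\Sigma_1|\times\R$ is isotopic to a PL one by (T5). Apply Theorem \ref{finite}.
\end{proof}

\subsection{The limits of the method}
Manolescu proved that $\mu$ does not split, see \cite[Section 2.4]{Ma}. So the lifting condition in Theorem \ref{main} is not automatic, and by Proposition \ref{ks} our construction reaches only the classes that lift. In dimension four, Lemma \ref{alexander} is unavailable because (T2) fails.

\begin{question}
Does Theorem \ref{main} hold without the lifting condition?
\end{question}

\begin{question}
Do homeomorphic closed PL $4$-manifolds have equivalent categories $\cD(\Sigma)$, without the factor $\Pp^1$?
\end{question}

\end{document}
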